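\documentclass[pre,twocolumn,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem*{Con}{Conjecture}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Not}{Notation}

\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Ldiv}{\mathcal{D}}
\newcommand{\Df}{\mathcal{D}_{formal}}
\newcommand{\Ds}{\mathcal{D}_{stoch}}

\begin{document}

\title{Sharp Bounds on the Language Diversity of\\ Measured Quantum Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum system generates different languages when it is measured at
different rates. How many can there be, and are there always as many as for its
classical analog? Wiesner and Crutchfield conjectured that the quantum
\emph{language diversity} is never the smaller one. We disprove this and find
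the inequality that replaces it. Under complete measurement, the formal
diversity of the analog is at most twice the quantum diversity plus seven bits,
and the factor two is optimal. For stochastic languages no such bound exists.
We also show that the largest formal diversity of a completely measured
$n$-state quantum generator is $(1+o(1))\,n\log_2 n$, while that of a classical
generator is $O(\sqrt{n\log n})$. Under incomplete measurement the quantum
formal diversity can be infinite.
\end{abstract}

\maketitle

\section{Introduction}

Small quantum devices are naturally modeled by finite-state machines, and the
comparison of these machines with their classical counterparts goes back to the
first quantum automata \cite{kondacs,moore}. Quantum recognizers can be far
more succinct than classical ones \cite{ambainis}. When a word is accepted as
soon as its probability is nonzero, they can even recognize nonregular
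languages \cite{bertoni,yakaryilmaz}.

Wiesner and Crutchfield carried the comparison over to machines that
\emph{generate} words \cite{finitary}. Every deterministic quantum generator
has a classical analog with the same output, provided that both are measured at
every time step. To tell the two apart, Ref.~\cite{diversity} varied the time
between measurements and counted the resulting languages. The logarithm of this
count is the \emph{language diversity}. That work showed that the two
diversities agree for periodic processes, and found the quantum one larger in
two aperiodic examples. It conjectured that the quantum one is never smaller,
and it proposed an upper bound in terms of the recurrence time of the unitary
dynamics.

Later comparisons of generators have concerned expressive power \cite{monras},
memory \cite{gu}, and temporal correlations \cite{deb}. In matrix theory there
are results on which zero patterns a unitary matrix can have \cite{severini},
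and on how soon the patterns of the powers of a nonnegative matrix become
periodic \cite{schwarz}. We know of no work that decides the conjecture or
determines how large the diversity of $n$ states can be.

Here we do both. The conjecture is false for stochastic languages, already for
one qubit, and it is false for formal languages. Nonetheless, a completely
measured quantum generator with $K$ formal languages has an analog with at most
$101K^2$ of them, and the exponent $2$ cannot be lowered
(Theorem~\ref{the:compare}). In the other direction, $n$ completely measured
quantum states can generate $n^{(1+o(1))n}$ formal languages and no more, while
their analog generates at most $n^3$ (Theorem~\ref{the:max} and
Prop.~\ref{pro:cube}). With incomplete measurements, a fixed finite machine can
generate infinitely many (Theorem~\ref{the:infinite}).

We begin with the definitions of languages and of classical and quantum
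generators. We then prove the bounds on language diversity and work through the
examples that refute the conjecture. We close with a summary and a question
that remains open.

\section{Formal Languages and Behavior}

The outcomes of successive measurements form a \emph{word} over a finite
alphabet $Y$. A process can be described by the probabilities of its words or,
more coarsely, by the words that it allows.

\begin{Def}
A \emph{stochastic language} assigns to each word $w$ a probability $\Prob(w)$,
normalized at each length. Its \emph{formal language} is the set of words with
$\Prob(w)>0$.
\end{Def}

\begin{Def}
Two stochastic languages are \emph{$\delta$-similar} if, for every word of every
length, their probabilities differ by at most $\delta$.
\end{Def}

\begin{Not}
The \emph{pattern} of a square matrix $A$ is the directed graph with an arc
$i\to j$ whenever $A_{ij}\neq0$. The \emph{support} of a row is the set of
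positions of its nonzero entries. We write $\log$ for $\log_2$.
\end{Not}

\section{Stochastic Finite-State Generators}

\begin{Def}
\cite{finitary}
A \emph{stochastic generator} with $n$ states is a family of nonnegative
$n\times n$ matrices $T(y)$, $y\in Y$, whose sum $T$ is stochastic. It is a
\emph{deterministic generator} ($DG$) if no row of any $T(y)$ has two nonzero
entries.
\end{Def}

At \emph{measurement period} $p\geq1$ only every $p$th symbol is recorded. From
start state $i$ the word probabilities are then
\begin{equation}
\label{eqn:classical}
\Prob(y_1\dots y_L)=\langle i|\prod_{k=1}^{L}\bigl(T^{p-1}T(y_k)\bigr)|\eta\rangle~,
\end{equation}
where $|\eta\rangle$ is the column vector of ones. No terms can cancel in this
expression. The formal language is therefore fixed by $i$ and the pattern of
$T^{p-1}$.

We use the following theorem of Schwarz \cite{schwarz}. For a nonnegative
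$n\times n$ matrix $A$, the pattern of $A^t$ is periodic in $t$ for
$t\geq(n-1)^2+1$. Its period is the least common multiple of the periods of the
strongly connected components that contain a cycle. (The period of a component
is the greatest common divisor of its cycle lengths.)

\section{Quantum Generators}

\begin{Def}
\cite{finitary}
A \emph{quantum generator} ($QG$) with $n$ states consists of an $n\times n$
unitary matrix $U$ and orthogonal projectors $P(y)$, $y\in Y$, that sum to $I$.
It is a \emph{quantum deterministic generator} ($QDG$) if no row of any $UP(y)$
has two nonzero entries.
\end{Def}

As in Ref.~\cite{diversity}, the projectors are taken to be diagonal in the
basis of internal states. Thus each state carries one output symbol.

\subsection{Observation and Operation}

At measurement period $p$ and from start state $i$, a $QG$ has word
probabilities
\begin{equation}
\label{eqn:quantum}
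\Prob(y_1\dots y_L)=\Bigl\Vert\langle i|\prod_{k=1}^{L}\bigl(U^pP(y_k)\bigr)\Bigr\Vert^2~.
\end{equation}
We denote the formal language by $\Lang(p,i)$.

The measurement is \emph{complete} if every state has its own symbol. In that
case the generator is automatically a $QDG$, and we identify symbols with
states. The language $\Lang(p,i)$ then consists of the sequences of states
visited, after leaving $i$, by walks in the pattern of $U^p$. In particular, its
one-letter words are the support of row $i$ of $U^p$.

\subsection{Properties}

\begin{Def}
The \emph{classical analog} of a $QDG$ $G$ is the $DG$ $G'$ with
$T_{ij}=|U_{ij}|^2$ and $T(y)=TP(y)$.
\end{Def}

At period $1$, each word corresponds to at most one sequence of states, so $G$
and $G'$ have the same word probabilities \cite{finitary}. We also need three
elementary facts. Let $\Gamma$ be the common pattern of $U$ and $T$.

\begin{enumerate}
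\item[(F1)] If $(U^p)_{ij}\neq0$, then $\Gamma$ has a walk of length exactly $p$
from $i$ to $j$.
\item[(F2)] If all rows of a unitary matrix indexed by a set $X$ are supported
in a set $X'$, then $|X|\leq|X'|$, since the rows are linearly independent.
\item[(F3)] The pattern of a unitary matrix is a disjoint union of strongly
connected graphs. Indeed, if no arc leaves a set $X$, then the rows in $X$ use
up the full norm of the columns in $X$, and so no arc enters $X$.
\end{enumerate}

\section{Language Diversity}

\begin{Def}
Let $N(G)$ be the number of distinct formal languages that a generator $G$
produces as the period $p\geq1$ and the start state $i$ vary. Its \emph{formal
language diversity} is $\Df(G)=\log N(G)$. Counting stochastic languages instead
gives $\Ds(G)$.
\end{Def}

This is the count used in Prop.~2 and Tables~I and~II of Ref.~\cite{diversity}.
For instance, it gives their values $\log3$ for the iterated beam splitter and
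$\log5$ for the kicked top. (Their Table~III merges start states that differ
only in phase. We return to that convention in Sec.~\ref{sec:discussion}.) The
statement in question is the following.

\begin{Con}[Ref.~\cite{diversity}]
$\Ldiv(G)\geq\Ldiv(G')$ for every $QDG$ $G$ and its analog $G'$.
\end{Con}

We first record two limits on classical diversity. The first is a direct
consequence of Schwarz's theorem, and it parallels Chrobak's bound for unary
automata \cite{chrobak}.

\begin{Prop}
\label{pro:classical}
Every $n$-state stochastic generator satisfies
\begin{equation}
\Df\leq(1+o(1))\sqrt{n\ln n}\,/\ln2~.
\end{equation}
\end{Prop}

\begin{proof}
The periods of the components sum to at most $n$. Their least common multiple is
thus at most Landau's function $F(n)$, the largest order of a permutation of $n$
objects, and $\ln F(n)\sim\sqrt{n\ln n}$ \cite{landau}. Counting start states
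and patterns of $T^{p-1}$ gives $N\leq n[(n-1)^2+1+F(n)]$.
\end{proof}

\begin{Prop}
\label{pro:cube}
For an $n$-state $QDG$ $G$, with complete or incomplete measurement,
\begin{equation}
\Df(G')\leq3\min\{\Df(G),\,\log n\}~.
\end{equation}
\end{Prop}

\begin{proof}
Let $\rho\leq\min\{N(G),n\}$ be the number of distinct languages $\Lang(1,i)$.
Take these as the vertices of a graph with adjacency matrix $A$. For each arc
$i\to j$ of $\Gamma$, draw an arc from $\Lang(1,i)$ to $\Lang(1,j)$ labeled by
the symbol $y$ of $j$. By determinism, $\Lang(1,j)=\{w:yw\in\Lang(1,i)\}$. Hence
the words of $\Lang(1,i)$ are exactly the labels of the walks that leave this
vertex. By (F3), every arc of the new graph lies on a cycle, so the graph is a
disjoint union of strongly connected components.

The language of $G'$ at period $p$ keeps every $p$th label of such a walk. It is
fixed by the starting vertex and the pattern of $A^{p-1}$ on its component. A
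component with $r\geq2$ vertices has at most $(r-1)^2+1+r\leq r^2$ such
patterns, and a component with one vertex has one. So
$N(G')\leq\sum r^3\leq\rho^3$.
\end{proof}

\subsection{Comparison with the classical analog}

For complete measurements we can find the best coefficient.

\begin{The}
\label{the:compare}
Every completely measured $QDG$ $G$ satisfies $N(G')\leq101\,N(G)^2$. Hence
\begin{equation}
\label{eqn:compare}
\Df(G')\leq2\,\Df(G)+7~.
\end{equation}
There are such generators with arbitrarily large $\Df(G)$ and
$\Df(G')\geq2\,\Df(G)-4$.
\end{The}

The generators in the last claim are given in Sec.~\ref{sec:ring}. For the upper
bound, note that different components of $\Gamma$ use disjoint symbols, so their
language counts add. We may thus assume that $\Gamma$ is strongly connected.
Put $K=N(G)$. We will show that the patterns of $T^t$ become periodic after
$O(K)$ steps, whereas Schwarz's theorem gives only $O(K^2)$. The idea is that
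two equal quantum languages force $\Gamma$ to contain walks of different lengths
with the same endpoints.

Any two states, equal or not, are joined by a walk of length between $1$ and
$K$. To see this, take a shortest walk $u_0,\dots,u_m$ of positive length. If
rows $u_a$ and $u_b$ of $U$ had the same support for some $a<b<m$, the arc
$u_a\to u_{b+1}$ would shorten the walk. So the $m$ languages $\Lang(1,u_a)$,
$a<m$, are distinct.

\begin{Not}
Let $s\leq K$ be the length of a shortest cycle of $\Gamma$, and fix a state $v$
on such a cycle. Call $(h,c)$, with $h\geq1$ and $c\geq0$, a \emph{progression}
if there is a closed walk at $v$ of each length $c,c+h,c+2h,\dots$. Thus $(s,0)$
is a progression.
\end{Not}

\begin{Lem}
\label{lem:splice}
Let $(h,c)$ be a progression and let $g$ divide $h$. Suppose that the walks of
length at most $b$ from some state $x$ to some state $y$ have lengths covering a
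coset of $g\mathbb{Z}/h\mathbb{Z}$. Then $(g,c')$ is a progression for some
$c'\leq c+b+2K$.
\end{Lem}

\begin{proof}
Choose one such walk for each residue in the coset, and let $b'$ be the largest
chosen length. Join $v$ to $x$ and $y$ to $v$ by walks of total length
$z\leq2K$. For each $m\geq0$ we have $b'+mg=b''+m'h$, with $b''$ a chosen length
and $m'\geq0$. Adding a closed walk of length $c+m'h$ yields a closed walk at
$v$ of length $c+z+b'+mg$.
\end{proof}

The next step uses a theorem of Chv\'atal and Szemer\'edi \cite{chvatal}: a
directed graph on $K$ vertices, in which every vertex has at least $d\geq1$
out-neighbors, has a directed cycle of length at most $2K/(d+1)$.

\begin{Lem}
\label{lem:small}
There is a progression $(h,c)$ with $h\leq\min\{K,6\sqrt K\}$ and $c\leq57K$.
\end{Lem}

\begin{proof}
If $s\leq6\sqrt K$, take $(s,0)$. Otherwise set $\ell=\lceil8K/s\rceil$. Then
$\ell\leq9K/s$, and so $3\ell<6\sqrt K<s$. A \emph{bubble} is a pair of walks
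with the same start and the same end, whose lengths are different and at most
$3\ell$. Its \emph{delay} is the positive difference of the lengths. A
\emph{route} is a concatenation of bubbles and ordinary walks. Its length is
measured along the longer branch of each bubble.

\emph{Claim: some route of length at most $55K$ contains $s$ bubbles.}

Call a state \emph{clean} if no bubble starts there. Let $u=u_0,\dots,u_{\ell-1}$
be a walk from a clean state. Then the $\ell^2$ languages
\begin{equation}
\label{eqn:grid}
\Lang(p,u_a)~,\qquad 1\leq p\leq\ell~,\quad 0\leq a<\ell~,
\end{equation}
are distinct. For suppose that $\Lang(p,u_a)=\Lang(p',u_{a'})$, and take a
two-letter word $jj'$ in this language. By (F1), $j'$ is reached from $u$ by
walks of lengths $a+2p$ and $a+p+p'$. As $u$ is clean, $p=p'$. Likewise $j$ is
reached by walks of lengths $a+p$ and $a'+p$, so $a=a'$.

For each of the $K$ languages $\Lang$, fix a one-letter word $j(\Lang)$ in it.
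Start at $j(\Lang)$ and, as long as the current state is not clean, pass through
a bubble that starts there. If we ever pass $s$ bubbles, the claim holds, since
$3\ell s\leq27K$. Otherwise we stop at a clean state $u$. In that case draw an
arc from $\Lang$ to each language $\Lang'$ in the list (\ref{eqn:grid}). Such an
arc stands for a route from $j(\Lang)$ to $j(\Lang')$. The route consists of the
bubbles just passed, followed by an ordinary walk of length $a+p$, where
$1\leq a+p\leq2\ell$.

We now have a directed graph on $K$ vertices with out-degree $\ell^2\leq K$. It
has a cycle with at most $2K/\ell^2$ arcs, by the theorem just quoted or because
it has a loop. This cycle gives a closed route in $\Gamma$ with some number $m$
of bubbles, whose ordinary walks have total length
\begin{equation}
1\leq z\leq 2\ell\cdot2K/\ell^2\leq s/2~.
\end{equation}
Every closed walk of positive length has length at least $s$. Hence
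$3\ell m+z\geq s$, which implies $m\geq1$ and $z\leq3\ell m$. Go around the
closed route until $s$ bubbles have been passed. This takes length at most
\begin{equation}
3\ell s+z\Bigl(\frac sm+1\Bigr)\leq6\ell s+\frac s2\leq55K~,
\end{equation}
and the claim follows.

Let $\Delta_1,\dots,\Delta_s$ be the delays of these bubbles. Let $\Sigma_k$ be
the set of subset sums of $\Delta_1,\dots,\Delta_k$ modulo $s$, with
$\Sigma_0=\{0\}$. These sets are nested and cannot grow $s$ times. So
$\Sigma_{k-1}+\Delta_k\subseteq\Sigma_{k-1}$ for some $k$, and $\Sigma_s$
contains the subgroup $h\mathbb{Z}/s\mathbb{Z}$, where $h=\gcd(\Delta_k,s)$.
The possible choices of branches therefore give walks whose lengths cover a
coset of this subgroup. Lemma~\ref{lem:splice}, applied to $(s,0)$, gives a
progression $(h,c)$ with $c\leq57K$. Finally, $h\leq3\ell<6\sqrt K$ and
$h\leq s\leq K$.
\end{proof}

\begin{Lem}
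\label{lem:disjoint}
There is a progression $(h,c)$, with $h\leq K$ and $c\leq95K$, such that no
language of $G$ occurs at two different periods among $1,\dots,h$.
\end{Lem}

\begin{proof}
Take $(h,c)$ from Lemma~\ref{lem:small}. If it lacks the last property, let
$q\leq h$ be the first period that repeats a language from an earlier period
$p$. Choose a word $j_0\dots j_h$ in that language. By (F1), consecutive letters
are joined both by a walk of length $p$ and by a walk of length $q$. So $j_0$ is
joined to $j_h$ by walks of all lengths
\begin{equation}
hp+m(q-p)~,\qquad 0\leq m\leq h~.
\end{equation}
These lengths are at most $h^2\leq36K$. They cover $g\mathbb{Z}/h\mathbb{Z}$,
where $g=\gcd(q-p,h)$. Lemma~\ref{lem:splice} gives a progression $(g,c')$ with
$c'\leq95K$. Since $g<q$, it has the required property.
\end{proof}

From now on $(h,c)$ is the progression of Lemma~\ref{lem:disjoint}.

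\begin{Lem}
\label{lem:short}
For every walk from $v$ there is a walk from $v$ with the same end, with the
same length modulo $h$, and with length less than $4K$.
\end{Lem}

\begin{proof}
For $t\geq0$, let $X_t$ be the set of ends of those walks from $v$ whose length
is at most $t$ and congruent to $t$ modulo $h$. Then $X_t\subseteq X_{t+h}$.
Moreover, $X_{t+1}$ consists of the out-neighbors of $X_t$, together with $v$ if
$h$ divides $t+1$. This has two consequences. First, $|X_t|$ is nondecreasing,
by (F2). Second, if $X_{t_0}=X_{t_0+h}$, then $X_t=X_{t+h}$ for all $t\geq t_0$.

Let $M=\lfloor K/h\rfloor+1$, and suppose that $X_t\neq X_{t+h}$ for all
$t\leq(2M-1)h$. Fix $p\in\{1,\dots,h\}$. For $m=2,4,\dots,2M$ we have
\begin{equation}
|X_{(m-2)h+p}|\leq|X_{(m-1)h}|<|X_{mh}|~.
\end{equation}
By (F1), the rows of $U^p$ indexed by $X_{mh}$ are supported in $X_{mh+p}$. By
(F2), one of them has a support $S_m$ that is not contained in $X_{(m-2)h+p}$.
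The latter set contains $S_2,S_4,\dots,S_{m-2}$, so the $M$ supports $S_m$ are
distinct. Each of the periods $1,\dots,h$ thus has at least $M$ languages, and
no language is shared between two of these periods. This gives $hM>K$ languages,
a contradiction.

Hence $X_{t_0}=X_{t_0+h}$ for some $t_0\leq(2M-1)h\leq2K+h$. The end of a walk
of length $b\geq t_0$ lies in $X_b=X_{b'}$, where $b'\equiv b \pmod h$ and
$t_0\leq b'<t_0+h\leq4K$. Walks shorter than $t_0$ need no change.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{the:compare}]
Let $t\geq100K$, and suppose that some walk from $x$ to $y$ has length congruent
to $t$ modulo $h$. We show that some walk from $x$ to $y$ has length exactly
$t$.

Choose a walk from $x$ to $v$ of length $a\leq K$, and a walk from $v$ back to
$x$. Starting at $v$, go $h-1$ times around a closed walk of length $c$. Then go
to $x$, make the round trip $x\to v\to x$ a further $h-1$ times, and follow the
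given walk to $y$. The total length is congruent to $t-a-c$. By
Lemma~\ref{lem:short}, there is a walk from $v$ to $y$ of length $b<4K$ in the
same residue class. Now $t-a-b$ is congruent to $c$ and is at least
$95K\geq c$. It is therefore the length of a closed walk at $v$. Joining the
walks of lengths $a$, $t-a-b$, and $b$ gives the walk we need.

For $t\geq100K$, then, the pattern of $T^t$ depends only on $t$ modulo $h$. So
the powers $T^p$, $p\geq1$, have at most $100K+h\leq101K$ patterns. The language
of $G'$ at period $p$ from state $i$ is fixed by the pattern of $T^p$ and the
support of its $i$th row. Rows with the same support in $U$ have the same
support in $T^p=T\,T^{p-1}$, and the rows of $U$ have at most $K$ different
supports. Each pattern thus gives at most $K$ languages, and $N(G')\leq101K^2$.
\end{proof}

\subsection{Maximal diversity}

We next ask how large the quantum diversity can be. The answer depends only on
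the number of states, and not on any recurrence time.

\begin{The}
\label{the:max}
The largest formal diversity $\Ldiv_{\max}(n)$ of a completely measured
$n$-state $QDG$ satisfies
\begin{align}
\Ldiv_{\max}(n)&\leq n\log(en)+\log n~,\\
\Ldiv_{\max}(n)&\geq n\log n-2n\log\log n-O(n)~.
\end{align}
In particular, $\Ldiv_{\max}(n)=(1+o(1))\,n\log n$.
\end{The}

The upper bound is a standard count of the zero patterns of linear forms;
compare Ref.~\cite{ronyai}. For the lower bound we devote almost all of the
dimensions to independent clocks, and read each clock through many matrix
entries. The passage to orthonormal states is an instance of Naimark's dilation
\cite{naimark}.

\begin{proof}
Diagonalizing $U$ expresses the entries of $U^p$ as $n^2$ fixed linear forms in
the vector $(\mu_1^p,\dots,\mu_n^p)$ of eigenvalues. The set of forms that
vanish at this vector is determined by any maximal linearly independent subset,
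since it consists of those of the $n^2$ forms that lie in the span of the
subset. There are thus at most $\sum_{k\leq n}\binom{n^2}{k}\leq(en)^n$
patterns. Each gives at most $n$ languages.

For the lower bound, take positive integers $r$, $\sigma$, and $M\geq3$ with
\begin{equation}
\label{eqn:budget}
r\sigma+2r+\sigma M\leq n~.
\end{equation}
Let the indices range over $1\leq k\leq r$, $1\leq t\leq\sigma$, and
$1\leq j\leq M$. Choose distinct odd primes $q_{kt}\geq M$ and set
$\mu_{kt}=\exp(2\pi i/q_{kt})$. In $\mathbb{C}^n$ choose orthonormal vectors
$e_{kt}$ and $f_k$. Their orthogonal complement $\mathcal{H}_+$ has dimension at
least $r+\sigma M$. Define a unitary operator $Z$ by
\begin{equation}
Ze_{kt}=\mu_{kt}e_{kt}~,\quad Zf_k=-f_k~,\quad Z|_{\mathcal{H}_+}=I~,
\end{equation}
and define $r+\sigma M$ vectors by
\begin{align}
\alpha_k&=f_k+\sum_te_{kt}~,\\
\beta_{tj}&=\sum_k\Bigl(e_{kt}+\frac{\mu_{kt}^{\,j}-1}{2}\,f_k\Bigr)~.
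\end{align}
For odd $p$,
\begin{equation}
\langle\alpha_k|(Z^p-I)|\beta_{tj}\rangle=\mu_{kt}^{\,p}-\mu_{kt}^{\,j}~.
\end{equation}

Let $B$ be the Gram matrix of these vectors. For small $\epsilon>0$ the matrix
$I-\epsilon^2B$ is positive definite. It is then the Gram matrix of some vectors
$\alpha'_k,\beta'_{tj}$ in $\mathcal{H}_+$, and the vectors
\begin{equation}
a_k=\epsilon\alpha_k+\alpha'_k~,\qquad b_{tj}=\epsilon\beta_{tj}+\beta'_{tj}
\end{equation}
are orthonormal. Extend them to an orthonormal basis, take this basis as the
internal states, and let $U$ be the matrix of $Z$ in it. Since
$\langle a_k|b_{tj}\rangle=0$ and $Z^p-I$ vanishes on $\mathcal{H}_+$, for odd
$p$ we obtain
\begin{equation}
\label{eqn:test}
(U^p)_{a_k,b_{tj}}=\epsilon^2\bigl(\mu_{kt}^{\,p}-\mu_{kt}^{\,j}\bigr)~.
\end{equation}

Now choose any values $J(k,t)\in\{1,\dots,M\}$. By the Chinese remainder
theorem, there is an odd $p\geq1$ with $p\equiv J(k,t)\pmod{q_{kt}}$ for all $k$
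and $t$. For this $p$, the entry (\ref{eqn:test}) vanishes exactly when
$j=J(k,t)$. As $M\geq3$, any two states $a_k$ have a common out-neighbor in the
pattern of $U^p$. By (F3) they all lie in one strongly connected component. So
$a_kb_{tj}$ occurs as a subword in $\Lang(p,a_1)$ exactly when $j\neq J(k,t)$.
The language determines $J$, and hence $N(G)\geq M^{r\sigma}$.

For large $n$ take $\sigma=\lceil\log n\rceil$, $M=\lfloor n/\sigma^2\rfloor$,
and $r=\lfloor(n-\sigma M)/(\sigma+2)\rfloor$. Then (\ref{eqn:budget}) holds,
$r\sigma=n-O(n/\log n)$, and $\log M=\log n-2\log\log n+O(1)$. The lower bound
follows.
\end{proof}

\subsection{Incomplete measurements}

An incomplete measurement preserves interference from one observation to the
next. The formal language is then no longer fixed by the pattern of $U^p$, and
the upper bound of Theorem~\ref{the:max} fails.

\begin{The}
\label{the:infinite}
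There is a $QDG$ with $36$ states and $\Df=\infty$.
\end{The}

The generator compares two irrational rotations, a device known from quantum
recognizers of nonregular languages \cite{bertoni,yakaryilmaz}. Here one
rotation is driven by the word and the other by the measurement period.

\begin{proof}
Let $|\mu|=1$, with $\mu$ not a root of unity. Define $3\times3$ matrices $A_0$
and $A_1$ by
\begin{equation}
A_0+xA_1=\begin{pmatrix}1&x&1\\1&1&0\\-1&0&\mu\end{pmatrix}~.
\end{equation}
With $\omega=e^{2\pi i/3}$, $k\in\{0,1,2\}$, and $l\in\{0,1\}$, put
\begin{equation}
E_{kl}=\tfrac16I+\tfrac\epsilon3\bigl(\omega^{-k}A_l+\omega^kA_l^\dagger\bigr)~.
\end{equation}
For small $\epsilon>0$ these six matrices are positive definite, and they sum to
$I$. Stacking their square roots gives an $18\times3$ isometry $V$. Let $Z$ act
on block $(k,l)$ as the scalar $\omega^k\mu^l$. Complete the columns of $V$ to an
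orthonormal basis, and let $W$ be the matrix of $Z$ in this basis. For
$p\equiv1\pmod3$, the upper left $3\times3$ block of $W^p$ is
\begin{equation}
V^\dagger Z^pV=\sum_{k,l}\omega^{kp}\mu^{lp}E_{kl}=\epsilon(A_0+\mu^pA_1)~.
\end{equation}

Give state $1$ the symbol $\mathtt{a}$, states $2$ and $3$ the symbol
$\mathtt{b}$, and all other states the symbol $\mathtt{c}$. From state $1$, the
word $\mathtt{a}\mathtt{b}^{m+1}\mathtt{a}$ has amplitude
\begin{equation}
\epsilon^{m+3}\,(\mu^p,\;1)
\begin{pmatrix}1&0\\0&\mu\end{pmatrix}^{m}
\begin{pmatrix}1\\-1\end{pmatrix}
=\epsilon^{m+3}(\mu^p-\mu^m)~.
\end{equation}
It is forbidden exactly when $m=p$. The periods $p\equiv1\pmod3$ therefore give
pairwise different formal languages.

To make the generator deterministic, double the states and set
\begin{equation}
U=\begin{pmatrix}0&W\\I&0\end{pmatrix}~.
\end{equation}
The first $18$ states keep their symbols, and each of the last $18$ receives a
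new symbol of its own. In each row of $U$, the nonzero entries then lie in
columns with different symbols, so this is a $QDG$. Since
$U^{2p}=W^p\oplus W^p$, at period $2p$ it generates the languages found above.
\end{proof}

\section{Examples}

Both examples use complete measurements. The first refutes the conjecture for
stochastic languages. The second refutes it for formal languages and completes
the proof of Theorem~\ref{the:compare}.

\subsection{Unbalanced beam splitter}
\label{sec:splitter}

Replace the balanced beam splitter of Ref.~\cite{diversity} by
\begin{equation}
U=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}~,
\qquad0<\theta<\pi/4~.
\end{equation}
Since $U^2=I$, there are four stochastic languages, one for each start state and
each parity of $p$. The analog changes state between two measurements with
probability
\begin{equation}
f_p=\tfrac12\bigl(1-\cos^p2\theta\bigr)~,
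\end{equation}
which is strictly increasing in $p$. Thus $\Ds(G)=2$ and $\Ds(G')=\infty$.

Identifying $\delta$-similar languages does not restore the conjecture. Start in
state $0$, and consider two flip probabilities $f>0$ and $f'\geq Rf$, with
$R>1$. For $L=\lceil(ff')^{-1/2}\rceil$, the probabilities of the word $0^L$
differ by
\begin{equation}
\label{eqn:separate}
(1-f)^L-(1-f')^L\geq1-\frac1{\sqrt R}-\frac1R-e^{-\sqrt R}~.
\end{equation}
Given $\delta<1$, fix $R$ so large that the right side exceeds $\delta$. We have
$f_1=\sin^2\theta$, $f_{p+1}\leq2f_p$, and $f_p\to1/2$. So every interval
$[x,2x)$ with $f_1\leq x\leq1/4$ contains some $f_p$. Taking $x=(2R)^kf_1$ for
$k=0,1,\dots$ gives languages no two of which are $\delta$-similar, and their
number grows without bound as $\theta\to0$. At no resolution $\delta<1$, then,
is the stochastic diversity of the analog bounded by a function of the quantum
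one.

The same estimate bears on the upper bound in Prop.~3 of Ref.~\cite{diversity},
which rests on the near return of $U^k$ to the identity. Let $U$ be a rotation
by an irrational multiple $\theta$ of $\pi$. Its flip probabilities
$\sin^2p\theta$ are positive and have infimum zero. By Eq.~(\ref{eqn:separate}),
it generates infinitely many languages no two of which are $\delta$-similar.
Near returns thus give no finite bound when similarity is required at all word
lengths.

\subsection{Quantum walk on a ring}
\label{sec:ring}

Let $m\geq5$ be odd. Place two states, $|k,0\rangle$ and $|k,1\rangle$, in each
cell $k\in\mathbb{Z}/m\mathbb{Z}$. The vectors
\begin{equation}
|\phi_k\rangle=\tfrac12\bigl(|k,0\rangle-|k,1\rangle+|k+1,0\rangle+|k+1,1\rangle\bigr)
\end{equation}
are orthonormal. Let $\Pi$ be the projector onto their span. Its block within
each cell is $I/2$, its entries between adjacent cells are $\pm1/4$, and its
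other entries are zero. We take
\begin{equation}
U=I-2\Pi~,
\end{equation}
a reflection of the kind used in Szegedy's quantum walks \cite{szegedy}. It
takes a state in cell $k$ to the four states in cells $k\pm1$, with amplitudes
$\pm1/2$.

At even periods $U^p=I$, which gives $2m$ constant languages. At odd periods
$U^p=U$, which gives one language for each starting cell. So $N(G)=3m$.

The analog is a simple random walk on the ring. At period $p$ and from cell $k$,
its first symbol ranges over all states in the cells
\begin{equation}
k-p,\;k-p+2,\;\dots,\;k+p~.
\end{equation}
Since $m$ is odd, steps of $2$ order the cells cyclically. For $1\leq p\leq m-2$
the displayed cells form a proper interval in this order, and the interval
determines both $k$ and $p$. For $p\geq m-1$ all entries of $T^p$ are positive,
and every word is allowed. Hence
\begin{equation}
N(G')=m(m-2)+1=(m-1)^2~.
\end{equation}

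For $m=5$ the analog has $16$ formal languages and the quantum generator has
$15$, so the conjecture fails with ten states. In general,
\begin{equation}
2\,\Df(G)-\Df(G')=2\log\frac{3m}{m-1}<4~.
\end{equation}
This is the last claim of Theorem~\ref{the:compare}.

\subsection{Discussion}
\label{sec:discussion}

Table~\ref{tab:sum} collects the counts. In the two examples, interference
returns the quantum system to its initial state after two steps while the analog
keeps spreading. Each stage of this spreading is a new classical language.
Theorem~\ref{the:compare} says that, under complete measurement, no other
mechanism does substantially better than the ring for formal languages.

\begin{table}[tbp]
\begin{tabular}{|l|c|c|c|}
\hline
System & Languages & $QDG$ & Analog\\
\hline
Beam splitter & stochastic & $4$ & $\infty$\\
Ring, $2m$ states & formal & $3m$ & $(m-1)^2$\\
Theorem~\ref{the:max}, $n$ states & formal & $n^{(1+o(1))n}$ & $\leq n^3$\\
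Theorem~\ref{the:infinite}, $36$ states & formal & $\infty$ & $\leq36^3$\\
\hline
\end{tabular}
\caption{Numbers of languages generated over all measurement periods and start
states. Only the last row uses an incomplete measurement.}
\label{tab:sum}
\end{table}

One may prefer not to distinguish start states within a strongly connected
component, and to count one subword-closed language for each component. The
constructions in Theorems~\ref{the:max} and~\ref{the:infinite} are unaffected,
because their languages are told apart by forbidden subwords. The conjecture
also still fails. On the ring take $U=I+(\mu-1)\Pi$, where $|\mu|=1$ and $\mu$
is not a root of unity. All powers $U^p=I+(\mu^p-1)\Pi$ have the same strongly
connected pattern, so the quantum generator has a single language. The patterns
of $T^p$ are distinct for $1\leq p\leq(m-1)/2$, so the analog has at least
$(m-1)/2$. This also shows that the inequalities of Theorem~\ref{the:compare}
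and Prop.~\ref{pro:cube} depend on counting start states.

\section{Conclusion}

We showed that a quantum generator can have a smaller language diversity than
its classical analog, contrary to the conjecture of Ref.~\cite{diversity}. For
stochastic languages the deficit can be infinite. For formal languages under
complete measurement, the quantum diversity is at least half the classical one,
less a constant, and one half is the best possible fraction.

The expectation that quantum systems are the more diverse is borne out when one
compares the largest possible values. With $n$ completely measured states the
quantum formal diversity reaches $(1+o(1))\,n\log n$ bits. No classical
generator of that size exceeds $O(\sqrt{n\log n})$ bits, and no classical analog
exceeds $3\log n$. Incomplete measurement removes the quantum limit altogether.

One question is left open. For arbitrary $QDG$s, Prop.~\ref{pro:cube} and the
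ring place the best coefficient in Eq.~(\ref{eqn:compare}) between $2$ and $3$.
We have not determined whether incomplete measurements can raise it above $2$.

\end{document}
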